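\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{claim}[theo]{Claim}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\rk}{\operatorname{rk}}

\title{The asymptotic connecting genus of a projective variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}

\begin{abstract}
We study the least genus of a curve joining $p$ general points of a projective manifold of dimension $n\geq3$, for large $p$. Answering a question of Chen, Lazarsfeld and Moretti, we first show that their lower bound $(n-1)p$ is not asymptotically optimal for any variety of general type. We improve it to $(n-1)^2p$ for hypersurfaces of degree at least $2n$, and we find the exact asymptotics for a range of cyclic covers of $\PP^n$. We then prove a structure theorem for the varieties that come close to their bound, which excludes hyper-K\"ahler manifolds and abelian varieties.
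\end{abstract}

\section{Introduction}
Let $X$ be a smooth complex projective variety of dimension $n\geq2$. The recent paper \cite{CLM} by Chen, Lazarsfeld and Moretti studies the least geometric genus $g_p(X)$ of an irreducible curve through $p$ general points of $X$, called the $p$-connecting genus. Improving on Arapura and Archava \cite{AA}, they prove the following.

\begin{theo}\label{theoCLM} (Chen--Lazarsfeld--Moretti \cite[Theorem 1.2]{CLM}) Assume $\kappa(X)\geq0$. The general member $f:C\to X$ of a $p$-connecting family of curves of genus $g$ satisfies
$$2g-2\geq 2(n-1)(p-1)+\deg f^*K_X.$$
\end{theo}

Here a family is a smooth projective morphism $\mathcal C\to S$ with connected one-dimensional fibers over a smooth variety, with a morphism $\mathcal C\to X$ mapping the general fiber birationally onto its image. It is $p$-connecting if the $p$-th fiber power of $\mathcal C$ over $S$ dominates $X^p$. Put
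$$\gamma(X):=\liminf_{p\to\infty}\frac{g_p(X)}{p}.$$
Theorem \ref{theoCLM} gives $\gamma(X)\geq n-1$ when $\kappa(X)\geq 0$. It is shown in \cite{CLM} that equality holds for all such surfaces, and for the double covers of $\PP^n$ with trivial canonical bundle. Problem 1.8 of that paper expresses the expectation that equality does not always hold, and asks which values $\gamma(X)$ can take. The term $\deg f^*K_X$ does not settle this, as it is $o(p)$ for complete intersection curves. To our knowledge, no variety with $\gamma(X)>n-1$ was known.

We begin with general bounds.

\begin{theo}\label{theobounds} Let $X$ be a smooth projective variety of dimension $n\geq3$.

(1) One has $\limsup_p g_p(X)/p\leq (n-1)\,n!/2$.

(2) Let $H$ be a divisor such that $|H|$ maps $X$ birationally onto its image, and let $w\geq0$ be an integer with $|K_X-wH|\neq\emptyset$. Then
$$\gamma(X)\geq (n-1)\min(n-1,\,w+1).$$

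(3) If $X$ is of general type, then $\gamma(X)>n-1$.
\end{theo}

Point (1) is elementary. Complete intersections are already used for upper bounds in \cite{CLM}, and we only observe that the resulting slope does not depend on $X$. By (2), a smooth hypersurface of degree at least $2n$ in $\PP^{n+1}$ has $\gamma\geq(n-1)^2$. The estimates for hypersurfaces in \cite{CLM} concern another range, where $p$ is bounded in terms of the degree.

We can also compute $\gamma$ exactly in many cases.

\begin{theo}\label{theocyclic} Let $n\geq 3$ and let $X\to\PP^n$ be the cyclic cover of prime degree $k$ branched along a smooth hypersurface of degree $km$. Put
$$w=(k-1)m-n-1,\qquad \lambda=\frac{k(k-1)m}{2(n+1)}.$$
If $w\geq0$ and $\lambda\leq\min(k,\,n-1,\,w+1)$, then $\lim_p g_p(X)/p=\lambda(n-1)$.
\end{theo}

The hypotheses hold for $k=2$ and $n+1\leq m\leq 2n+2$. Thus the double covers of $\PP^3$ branched in degrees $8,10,12,14,16$ have
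$$\gamma=2,\ \tfrac52,\ 3,\ \tfrac72,\ 4.$$
For large $n$ they also hold with $m=3$ and $k$ the largest prime such that $3(k-1)\leq2(n+1)$. By the prime number theorem, this gives exact values asymptotic to $2n^2/3$.

These results rest on an inequality for vector bundles on curves. We say that a bundle $N$ on a curve $C$ is $p$-interpolating if the evaluation $H^0(C,N)\to\bigoplus_{i=1}^pN_{q_i}$ is surjective for some, hence for general, distinct points $q_1,\ldots,q_p$.

\begin{theo}\label{theocurve} Let $C$ be a smooth projective curve of genus $g$. Let $\pi:C\to\PP^1$ be a morphism of degree $d$ with no nontrivial factorization, and $A=\pi^*\mathcal O(1)$. Let $N$ be a $p$-interpolating bundle of rank $r$ such that $\det N\otimes A^{w}$ embeds in $K_C$, for some integer $w\geq0$. Then
$$g+(r-1)\Big(r+\frac{2g}{d}\Big)\geq r\min(r,\,w+1)\,p.$$
\end{theo}

The proof combines the linear Kneser theorem of Hou, Leung and Xiang \cite{HLX} with the Brunn--Minkowski inequality in the plane. Filtering sections by means of a map to a curve goes back to Xiao \cite{xiao}. Linear Kneser theorems were applied to the splitting type of $\pi_*\mathcal O_C$ by Vemulapalli \cite{vem}, and the use of Brunn--Minkowski for linear series comes from the theory of Okounkov bodies \cite{LM}. Earlier Clifford-type bounds in higher rank include \cite{re} and, for curves on special surfaces, \cite{FL}. The main difficulty here is that $N$ need not be an extension of line bundles with many sections.

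The last part of the paper treats varieties whose canonical bundle has no positivity.

\begin{theo}\label{theogap} Let $X$ be a non-uniruled smooth projective variety of dimension $n\geq3$ with $\gamma(X)<\frac76(n-1)$. Then $X$ is dominated by a variety $Y$ admitting a generically finite map of degree $2$ to a variety whose maximal rationally connected quotient has dimension at most $1$.
\end{theo}

\begin{coro}\label{corohk} Projective hyper-K\"ahler manifolds of dimension $n\geq4$ and abelian varieties of dimension $n\geq3$ satisfy $\gamma(X)\geq\frac76(n-1)$.
\end{coro}

We do not describe the whole set of values of $\gamma$. Our results place its supremum in dimension $n$ between $(n-1)^2$ and $(n-1)n!/2$, hence between $4$ and $6$ for threefolds. We do not know whether the upper bound is attained.

\section{An application of the Brunn--Minkowski inequality}

\subsection{The filtration given by a pencil}
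Let $\pi:C\to\PP^1$ be as in Theorem \ref{theocurve}. Put $K=\mathbb C(\PP^1)$ and $F=\mathbb C(C)$, so that there is no field strictly between $K$ and $F$. Dimensions of subspaces of generic fibers are taken over $K$, and subbundles are saturated.

For a vector bundle $E$ on $C$ with generic fiber $E_\eta$ and for $k\in\mathbb Z$, we write $E(k)=E(k\pi^*\infty)$. Let
$$E_k\subset E_\eta$$
be the $K$-span of $H^0(C,E(-k))$. If $\pi_*E=\bigoplus\mathcal O(a_j)$, then $E_k$ is the generic fiber of $\bigoplus_{a_j\geq k}\mathcal O(a_j)$. Hence $E_{k+1}\subset E_k$ and
\begin{equation}\label{eqlevel}\dim E_k=h^0(E(-k))-h^0(E(-k-1)).\end{equation}
For real $t\geq0$ we set
$$h_E(t)=\int_t^\infty\dim E_{\lfloor s\rfloor}\,ds.$$
This function equals $h^0(E(-t))$ at the integers and is affine in between.

For nonzero $K$-subspaces $U,V$ of $F$, let $UV$ be the span of the products. The theorem of \cite{HLX}, valid for any finite separable extension, says that
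$$\dim UV\geq\dim U+\dim V-\dim\{x\in F:\ xUV\subset UV\}.$$
The last set is an intermediate field. In our situation we thus have
\begin{equation}\label{eqkneser}UV=F\quad\text{or}\quad\dim UV\geq\dim U+\dim V-1.\end{equation}
The same holds for subspaces of two $F$-lines and their product in the tensor product.

\begin{lemm}\label{ledet} Let $N$ be a bundle of rank $r$ with $(\det N)_0\neq(\det N)_\eta$, and let $k\geq0$. If $N_k$ spans $N_\eta$ over $F$, then $(\det N)_{rk}$ is nonzero and
$$\dim(\det N)_{rk}\geq\dim N_k-r+1.$$
\end{lemm}
\begin{proof} Choose an $F$-basis of $N_\eta$ contained in $N_k$. The corresponding flag induces a filtration of $N_k$. Its graded pieces $U_1,\ldots,U_r$ are nonzero $K$-subspaces of $F$-lines, and $\sum\dim U_i=\dim N_k$. By $K$-multilinearity of the determinant, $U_1\cdots U_r\subset(\det N)_{rk}$. This is a proper subspace, so all the partial products are proper too. We conclude by applying (\ref{eqkneser}) $r-1$ times.
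\end{proof}

\subsection{The main inequality}
For a bundle $N$ of rank $r$ and a real number $t\geq0$, define
$$p_N(t)=\min_E\ \frac{h_N(t)-h_E(t)}{r-\rk E},$$
where $E$ runs over the subbundles of rank less than $r$, including $0$. Since $0\leq h^0(E(-k))\leq h^0(N(-k))$, only finitely many functions $h_E$ occur. So the minimum exists and is continuous in $t$. We note two facts.

(a) If $p_N(t)>0$, then $N_{\lfloor t\rfloor}$ spans $N_\eta$ over $F$. Otherwise the sections of $N(-\lfloor t\rfloor)$ would lie in a subbundle $E$ of smaller rank, and $h_E(t)=h_N(t)$.

(b) If $N$ is $p$-interpolating, then $p_N(0)\geq p$. Indeed, $H^0(N)/H^0(E)$ surjects onto $\bigoplus_i(N/E)_{q_i}$.

\begin{theo}\label{theomain} Let $N$ be a bundle of rank $r$ such that $M=\det N$ embeds in $K_C$. Then
\begin{equation}\label{eqmain}h^0(M)+(r-1)\Big(\dim M_0+r+\frac{2g}d\Big)\geq r^2\,p_N(0).\end{equation}
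\end{theo}

For the proof, we introduce for real $u\geq0$ the space
$$D_N(u)=(\det N)_{\max(0,\,\lfloor u\rfloor-r+1)}.$$
We put $\delta_N(u)=\dim D_N(u)+r-1$ if $D_N(u)\neq0$, and $\delta_N(u)=0$ otherwise.

\begin{proof} We may assume $p_N(0)>0$, so that $M_0\neq0$ by (a). By duality $\pi_*K_C$ has a direct summand $\mathcal O(-2)$. Hence $\dim M_0\leq\dim(K_C)_0\leq d-1$, and $M_0\neq M_\eta$. Let $T$ be the largest integer with $M_T\neq0$. Then $Td\leq\deg M\leq2g-2$, and (\ref{eqlevel}) gives
$$\int_0^\infty\delta_N(u)\,du=h^0(M)+(r-1)\dim M_0+(r-1)(T+r).$$
The theorem is therefore the case $t=0$ of Proposition \ref{propBM} below.
\end{proof}

\begin{prop}\label{propBM} Let $N$ be a bundle of rank $r$ with $(\det N)_0\neq(\det N)_\eta$. For every real $t\geq0$,
$$\int_{rt}^\infty\delta_N(u)\,du\geq r^2\,p_N(t).$$
\end{prop}
\begin{proof} We use induction on $r$. For $r=1$, both sides equal $h_N(t)$.

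Let $r\geq2$. For large $s$ all the $h_E(s)$ vanish. So there is a smallest $t'\geq t$ at which the minimum defining $p_N$ is attained by a nonzero subbundle. We first prove that
\begin{equation}\label{eqfirst}\int_{rt}^{rt'}\delta_N(u)\,du\geq r^2\big(p_N(t)-p_N(t')\big).\end{equation}
We may assume $t'>t$. For $t\leq s<t'$ the minimum is attained only by $E=0$, so $p_N(s)=h_N(s)/r>0$. By continuity, $p_N(t')=h_N(t')/r$ as well. As $\lfloor rs\rfloor-r+1\leq r\lfloor s\rfloor$, the space $D_N(rs)$ contains $(\det N)_{r\lfloor s\rfloor}$. By (a) and Lemma \ref{ledet}, we get $\delta_N(rs)\geq\dim N_{\lfloor s\rfloor}$. Integrating over $[t,t']$ gives (\ref{eqfirst}).

It remains to treat the case $t=t'$, and we may assume $p:=p_N(t)>0$. Let $E\neq0$ attain the minimum and let $Q=N/E$. Denote their ranks by $r_1,r_2$.

\begin{claim}\label{claim} One has $p_E(t)\geq p$ and $p_Q(t)\geq p$.
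\end{claim}
\begin{proof} For a subbundle $E'\subsetneq E$, subtract the equality $h_N(t)-h_E(t)=p(r-r_1)$ from the inequality $h_N(t)-h_{E'}(t)\geq p(r-\rk E')$. This gives the first assertion.

A proper subbundle of $Q$ is of the form $E'/E$ with $E\subset E'\subsetneq N$. For every integer $k$ there is an injection
$$H^0(N(-k))/H^0(E'(-k))\hookrightarrow H^0(Q(-k))/H^0((E'/E)(-k)).$$
By affine interpolation, $h_Q(t)-h_{E'/E}(t)\geq h_N(t)-h_{E'}(t)\geq p(r-\rk E')$.
\end{proof}

By the claim and (a), both $(\det E)_0$ and $(\det Q)_0$ are nonzero. Their product lies in $(\det N)_0$, so both are proper subspaces, and the induction hypothesis applies to $E$ and $Q$. For $G=E,Q,N$, consider the plane region
$$R_G=\{(u,y):\ u\geq t\rk G,\ \ 0<y\leq\delta_G(u)\}.$$
The regions $R_E$ and $R_Q$ have areas at least $r_1^2p$ and $r_2^2p$.

Since $\lfloor u_1+u_2\rfloor\leq\lfloor u_1\rfloor+\lfloor u_2\rfloor+1$, multiplication of sections gives
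$$D_E(u_1)\,D_Q(u_2)\subset D_N(u_1+u_2)\subset(\det N)_0.$$
When the two factors are nonzero, (\ref{eqkneser}) yields
$$\delta_N(u_1+u_2)\geq\delta_E(u_1)+\delta_Q(u_2).$$
Hence $R_E+R_Q\subset R_N$. By the Brunn--Minkowski inequality, the area of $R_N$ is at least $(r_1\sqrt p+r_2\sqrt p)^2=r^2p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theocurve}] Let $M=\det N$ and $a=\min(r,w+1)$. We have $\dim M_k\geq\dim M_0$ for $k\leq0$, and $h^0(M)\geq\dim M_0$. Using (\ref{eqlevel}), we find
$$g\geq h^0(M(a-1))\geq h^0(M)+(a-1)\dim M_0\geq\frac ar\big(h^0(M)+(r-1)\dim M_0\big).$$
The result follows from (\ref{eqmain}), (b) and $a\leq r$.
\end{proof}

The constant in Theorem \ref{theocurve} is optimal for all $r$ and $w$. For $w\geq r-1$, take $N=\mathcal O(b)^{\oplus r}$ on a smooth plane curve of degree $rb+w+3$, with a general projection. For $w<r-1$, take $N=\mathcal O(0,b)^{\oplus r}$ and $A=\mathcal O(1,0)$ on a general curve of bidegree $(w+2,rb+2)$ in $\PP^1\times\PP^1$. In both cases, let $b$ tend to infinity.

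\section{Applications to the connecting genus}
From now on $r=n-1$. Let $f:C\to X$ be the general member, of genus $g$, of a $p$-connecting family $\mathcal C\to S$, and let $s\in S$ be the corresponding point. Let $N$ be the quotient of $f^*T_X/T_C$ by its torsion. It has rank $r$, and
\begin{equation}\label{eqadj}\det N\hookrightarrow K_C\otimes f^*K_X^{-1}.\end{equation}
By generic smoothness, the composite map
\begin{equation}\label{eqchar}T_sS\to H^0(C,N)\to\bigoplus_{i=1}^pN_{q_i}\end{equation}
is surjective for general points $q_i$ (see \cite[Lemma 1.1]{CLM}). Thus $N$ is $p$-interpolating. As $C$ moves in a covering family, we may assume that it is not contained in any given proper closed subset of $X$.

Suppose now that a generically finite rational map $\phi:X\dashrightarrow\PP^e$ is given, and that $\phi\circ f$ is birational onto a curve of degree $d$. These image curves move in a family of dimension at least $rp$, whereas curves of bounded degree form a bounded family. Hence $d\to\infty$ when $p\to\infty$. By the uniform position theorem \cite[Chapter III, \S1]{ACGH}, a general pencil of hyperplanes defines a morphism $\pi:C\to\PP^1$ of degree $d$ whose monodromy is the full symmetric group. It has no nontrivial factorization.

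\begin{prop}\label{propbirat} Assume that $\phi$ is given by a subsystem of $|H|$, and that $|K_X-wH|\neq\emptyset$ with $w\geq0$. Consider $p$-connecting families, with $p\to\infty$, whose general member is mapped birationally onto its image by $\phi$. Then $\liminf g/p\geq r\min(r,w+1)$.
\end{prop}
\begin{proof} The line bundle $A=\pi^*\mathcal O(1)$ embeds in $f^*H$. By (\ref{eqadj}), $\det N\otimes A^w$ embeds in $K_C$. We apply Theorem \ref{theocurve} and use that $d\to\infty$.
\end{proof}

\subsection{General bounds}
\begin{proof}[Proof of Theorem \ref{theobounds}] (1) Let $H$ be very ample, and let $C$ be a smooth complete intersection of $r$ members of $|mH|$. The Koszul resolution and Kodaira vanishing give $h^0(\mathcal I_C(mH))=r$. Put $p=h^0(mH)-r$. Then $p$ general points of $C$ impose independent conditions on $|mH|$. Since the normal bundle of $C$ is $\mathcal O_C(mH)^{\oplus r}$, the map (\ref{eqchar}) is surjective for the family of these curves, which is thus $p$-connecting. When $m\to\infty$,
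$$p\sim\frac{m^nH^n}{n!},\qquad g(C)\sim\frac{r\,m^nH^n}{2}.$$
As $g_p(X)$ is nondecreasing in $p$, and consecutive values of $p$ above have ratio tending to $1$, this proves (1).

(2) This follows from Proposition \ref{propbirat}.

(3) Fix a very ample $H$, an integer $j\geq0$ with $|K_X+rjH|\neq\emptyset$, and a rational $\epsilon>0$ such that $K_X-\epsilon H$ is $\mathbb Q$-effective. Take a family of genus $g=g_p(X)$, and let $d=\deg f^*H$. By (\ref{eqadj}), the determinant of $N(-j)$ embeds in $K_C$. Twisting by $A^{-j}$ lowers $h^0(N)$ by at most $rjd$, so (b) gives $p_{N(-j)}(0)\geq p-rjd$. We apply (\ref{eqmain}) to $N(-j)$, with $h^0(M)\leq g$ and $\dim M_0\leq d$. This gives
$$\Big(1+\frac{2r}d\Big)g\geq r^2p-cd,$$
for a constant $c$ depending only on $r$ and $j$.

On the other hand, $\epsilon d\leq2g-2r(p-1)$ by Theorem \ref{theoCLM}. Let $p\to\infty$ along a sequence for which $g/p\to\gamma(X)$. As $d\to\infty$, we obtain
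$$\gamma(X)\geq r^2-\frac{2c}{\epsilon}\big(\gamma(X)-r\big).$$
Since $r^2>r$, this forces $\gamma(X)>r$.
\end{proof}

\subsection{Cyclic covers}
We will use twice the following standard fact.

\begin{lemm}\label{lestandard} If a bundle $G$ of rank $\rho$ on a curve is generically generated by its sections, then $h^0(G)\leq h^0(\det G)+\rho-1$.
\end{lemm}
\begin{proof} We may replace $G$ by the subsheaf generated by its sections. Then $\rho-1$ general sections span a trivial subbundle, with quotient $\det G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theocyclic}] Let $\phi:X\to\PP^n$ be the cover, $B$ its branch divisor and $H=\phi^*\mathcal O(1)$. Then $K_X=wH$.

The upper bound is obtained as in \cite[Example 1.6]{CLM}. For $e\geq n$, the smooth rational curves of degree $e$ in $\PP^n$ pass through $\lfloor((n+1)e+n-3)/r\rfloor$ general points \cite{ALY}. The general such curve is transverse to $B$. Its preimage is smooth and connected, with $2g-2=-2k+(k-1)kme$. Hence $\limsup g_p(X)/p\leq\lambda r$.

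For the lower bound, let $C$ be the general member of a $p$-connecting family. Let $C'$ be the normalization of its image in $\PP^n$, of genus $g'$ and degree $e$. As $k$ is prime, $\psi:C\to C'$ has degree $1$ or $k$. In the first case Proposition \ref{propbirat} applies, and $\min(r,w+1)\geq\lambda$ by assumption.

In the second case, the general curve of the family is stable under the Galois group $\mu_k$. After shrinking $S$, the variety $\mathcal C$ is the normalization of its image in $X\times S$, so $\mu_k$ acts on $\mathcal C$ over $S$. Therefore $T_sS$ maps to the invariant sections of $N$. By (\ref{eqchar}), the rank $r$ bundle
$$N'=(\psi_*N)^{\mu_k}$$
on $C'$ is $p$-interpolating. Lemma \ref{lestandard} gives $h^0(\det N')\geq r(p-1)+1$.

Let $\beta$ be the number of branch points of $\psi$. They lie over $B$, so $\beta\leq kme$, and
$$2g-2=k(2g'-2)+(k-1)\beta.$$
Put $b=(n+1)\beta/(km)$. Since $\psi^*N'\subset N$ and $w\geq0$, (\ref{eqadj}) gives
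$$\deg N'\leq\frac{2g-2}k-we\leq2g'-2+\frac{(k-1)\beta}k-\frac{w\beta}{km}=2g'-2+b.$$
Hence $h^0(\det N')\leq g'+b$. Finally, using $\lambda\leq k$,
$$g+k-1=kg'+\lambda b\geq\lambda(g'+b)\geq\lambda\big(r(p-1)+1\big).$$
The lower bound thus holds in both cases.
\end{proof}

\section{Varieties with small connecting genus}
We now assume that $X$ is not uniruled and that $r\geq2$. By \cite{MM}, the canonical class of a non-uniruled variety has nonnegative degree on the members of any covering family of curves. So $\deg N\leq2g-2$ by (\ref{eqadj}). We first show that a connecting curve of small genus is a double cover.

\begin{prop}\label{propdouble} If $g<\frac76r(p-1)-r+1$, then $C$ is a double cover of a curve of genus less than $(p-1)/6$.
\end{prop}
\begin{proof} Put $\ell=p-1$ and assume that $C$ is not such a cover. We first prove that every line bundle $L$ of degree $d$, with $\ell\leq d\leq2g-2-\ell$, satisfies
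\begin{equation}\label{eqcliff}h^0(L)\leq\frac d2-\frac\ell6+2.\end{equation}
The number $d/2-h^0(L)$ is unchanged when $L$ is replaced by $K_C\otimes L^{-1}$. So we may assume $\ell\leq d\leq g-1$, and also $h^0(L)\geq3$. Let $\nu$ be the degree onto its image of the morphism given by the moving part of $|L|$.

If $\nu=1$, Castelnuovo's bound \cite[Chapter III, \S2]{ACGH} and the inequality $d<g$ imply $d\geq3h^0(L)-5$. If $\nu\geq3$, then $d\geq3h^0(L)-3$. If $\nu=2$, the sections come from a line bundle of degree at most $d/2$ on a curve of genus at least $\ell/6$. By Clifford's theorem and Riemann--Roch,
$$h^0(L)\leq\max\Big(\frac d4,\ \frac d2-\frac\ell6\Big)+1.$$
In each case (\ref{eqcliff}) follows from $d\geq\ell$.

Now $N$ has a nonzero section vanishing at $q_1,\ldots,q_{p-1}$. It spans a line subbundle of degree at least $\ell$, and the quotient is again $p$-interpolating. Continuing in this way, we filter $N$ with quotients line bundles $L_1,\ldots,L_r$ of degrees at least $\ell$. These degrees add up to at most $2g-2$, and $r\geq2$, so (\ref{eqcliff}) applies to each $L_i$. Thus
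$$rp\leq h^0(N)\leq\sum_ih^0(L_i)\leq g-1-\frac{r\ell}6+2r,$$
contrary to the hypothesis on $g$.
\end{proof}

\begin{lemm}\label{ledim} On a non-uniruled smooth projective variety $B$, a covering family $T$ of distinct irreducible curves of geometric genus $h$ has dimension at most $h+\dim B$.
\end{lemm}
\begin{proof} We may assume $\dim B\geq2$. Shrink $T$ and normalize the curves simultaneously. Let $G$ be the torsion-free normal bundle of the curve over a general point $\tau$. The map $T_\tau T\to H^0(G)$ is injective. Indeed, the image curves would be constant along the flow of a local vector field lying in its kernel. The bundle $G$ is generically generated, of degree at most $2h-2$. So $h^0(\det G)\leq h$, and Lemma \ref{lestandard} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theogap}] We adapt the proof of \cite[Theorem C]{CLM}, which deals with covers of $\PP^1$.

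By hypothesis, Proposition \ref{propdouble} applies to a $p$-connecting family for arbitrarily large $p$. Its genus is at least $2$, since $g\geq h^0(\det N)\geq r(p-1)+1$. After a generically finite base change, $\mathcal C$ therefore carries an involution $\iota$ over $S$, whose quotient curves have genus $g'<p/6$.

The orbits of $\iota$ define a map $\mathcal C/\iota\to X^{(2)}$. Let $Z$ be a smooth projective model of its image, on which the maximal rationally connected fibration is a morphism $Z\to B$ to a smooth projective variety. Then $\dim B\leq2n$, and $B$ is not uniruled by \cite{GHS}. The general quotient curve maps in $B$ to a point, or to a curve of geometric genus at most $g'$. These images $\Gamma_\tau$ cover $B$. By Lemma \ref{ledim}, they form a family $T$ with
$$\dim T\leq g'+2n<p$$
if $p$ is large.

For general $\tau\in T$, let $Z_\tau$ be the component of the preimage of $\Gamma_\tau$ which dominates $\Gamma_\tau$. Its general fiber over $\Gamma_\tau$ is rationally connected, and its general point is a reduced $0$-cycle of degree $2$ on $X$. Let $Y_\tau\subset X\times Z_\tau$ be the closure of the set of pairs $(x,z)$ with $z$ reduced and $x\in z$. It has degree $2$ over $Z_\tau$. Its image $W_\tau\subset X$ contains the general curves of our family which lie over $\tau$.

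If $W_\tau\neq X$ for general $\tau$, the $p$-tuples of points on these curves fill a subset of $X^p$ of dimension at most $\dim T+p(n-1)<pn$. This is absurd, so some component $Y$ of $Y_\tau$ dominates $X$. It cannot be birational to $Z_\tau$. Otherwise, as $X$ is not uniruled, the fibers of $Z_\tau\to\Gamma_\tau$ would be contracted in $X$, and we would have $n\leq1$. Hence $Y\to Z_\tau$ has degree $2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corohk}] Suppose that $\gamma(X)<\frac76(n-1)$. Take a smooth model of the variety $Y$ of Theorem \ref{theogap} on which the covering involution $\iota$ is regular. Holomorphic forms on $X$ pull back injectively to $Y$. The holomorphic forms on a smooth model of $Y/\iota$ come from its maximal rationally connected quotient, so they have degree at most $1$. Hence $Y$ has no nonzero invariant holomorphic form of degree at least $2$.

If $X$ is hyper-K\"ahler with symplectic form $\sigma$, the pullback of $\sigma$ must be anti-invariant. Then the pullback of $\sigma\wedge\sigma$ is invariant, and it is nonzero since $n\geq4$. This is a contradiction.

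Two holomorphic $1$-forms in the same eigenspace of $\iota$ have zero wedge product. So the product of any three holomorphic $1$-forms on $Y$ vanishes, and $X$ cannot be an abelian variety of dimension at least $3$.
\end{proof}

\end{document}
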